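# A short proof of long-range asymptotic completeness on graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tadano proved that long-range perturbations of the hexagonal-lattice Laplacian have complete wave operators with a time-independent Fredholm modifier. We give an elementary, self-contained proof for every decay rate $\rho\in(0,1]$. Our modifier is an explicit perturbation of a Fourier basis in the energy variable. It is invertible and serves all energies at once.

## 1. The theorem

Let $\mathcal H=\ell^2(\mathbb Z^2;\mathbb C^2)$ and $\hat u(\xi)=(2\pi)^{-1}\sum_x e^{-ix\cdot\xi}u(x)$. Write $a(D)$ for the Fourier multiplier with symbol $a$ on $\mathbb T^2$. The graphene Hamiltonian is $H_0=h(D)$, where
$$h=\begin{pmatrix}0&\bar\alpha\\ \alpha&0\end{pmatrix},\qquad \alpha(\xi)=-(1+e^{i\xi_1}+e^{i\xi_2}).$$
Let $H=H_0+V$ with $V=V_L+V_S$, where $V_L(x)$ is a real scalar and $V_S(x)$ is a real diagonal matrix. Assume that for some $\rho\in(0,1]$ and all multi-indices $\beta$,
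$$|\tilde\partial^\beta V_L(x)|\le C_\beta\langle x\rangle^{-\rho-|\beta|},\qquad |V_S(x)|\le C\langle x\rangle^{-1-\rho}.\tag{1}$$
Here $\tilde\partial_jf(x)=f(x)-f(x-e_j)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. This is exactly the assumption of [T2].

**Theorem.** *There is a bounded operator $J$ on $\mathcal H$ with bounded inverse, constructed from $V_L$ alone by (7), (12) and (13) below, such that the limits*
$$W^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}Je^{-itH_0}$$
*exist. They are isometries, $HW^\pm=W^\pm H_0$, and $\operatorname{Ran}W^\pm=\mathcal H_{ac}(H)$.*

For any Borel set $\Gamma$, the operator $W^\pm E_{H_0}(\Gamma)=E_H(\Gamma)W^\pm$ is therefore an intertwining partial isometry from $E_{H_0}(\Gamma)\mathcal H$ onto $E_H(\Gamma)\mathcal H_{ac}(H)$. An invertible operator is Fredholm, so taking $\Gamma\Subset[-3,3]\setminus\{0,\pm1,\pm3\}$ gives the main theorem of [T2].

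### Previous proofs

The short-range case on general lattices is treated by Parra and Richard [PR]. On the square lattice, Nakamura [N] proved existence of long-range wave operators with time-dependent modifiers. I know of two proofs of long-range completeness on graphene. Both are due to Tadano and use Isozaki–Kitada modifiers [IK].

* The proof in [T2] deforms $H_0$ near the Dirac points, and uses Mourre theory and Kato smoothness to reduce to the scalar theorem of [T1]. That theorem rests on estimates for classical trajectories, the eikonal equation, Fourier integral operators, stationary phase and the Enss method.
* The proof in [T3] covers general lattices, with a bounded modifier for each time direction. It uses the limiting absorption principle, radiation estimates, the eikonal equation and Fourier integral operators.

### What is new

The statement is somewhat stronger than that of [T2], since $J$ is invertible and independent of $\Gamma$. The main contribution is the proof. It needs no classical trajectories, eikonal equation, pseudodifferential or Fourier integral calculus, or resolvent estimates. Two short arguments replace them.

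1. An energy inequality, integrated backwards in time, reduces completeness to a scalar Gronwall estimate (Section 5).
2. In a Fourier basis of the energy variable, the free evolution is a shift. Attaching the $n$-th phase correction to the $n$-th basis vector turns a time-dependent modifier into a time-independent one (Section 6).

Our $J$ differs from the Isozaki–Kitada operator; Section 7 explains the relation.

Beyond basic analysis, the only result quoted is the RAGE theorem [RS, Theorem XI.115]: if $K$ is compact and $u$ lies in the continuous subspace $\mathcal H_c(H)$, then $t^{-1}\int_0^t\|Ke^{-isH}u\|\,ds\to0$.

Several ideas are classical, and are proved here in the form needed. The time-dependent cutoff of the potential is due to Kitada and Yajima [KY]. The iterated phase goes back to Buslaev and Matveev [BM]. Lemma 3 adapts an idea of Sigal [S] and Dereziński–Gérard [DG, Chapter 3]. Monotone propagation observables come from Sigal and Soffer [SS]. Step 3 of Section 5 follows Enss's method of asymptotic observables [E], with a commutator of Mourre type.

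## 2. Notation

Inner products are antilinear in the first argument, and a dot means $\partial_t$. Let $\mathcal D$ be the space of scalar or vector sequences with finite norm $\|\langle x\rangle w\|$. The Fourier transform maps it onto $H^1(\mathbb T^2)$.

**Bands.** Put $\mathcal T=\{0,\pm1,\pm3\}$, $p=|\alpha|$ and $X=\{\xi:p(\xi)\notin\mathcal T\}$. The set $X$ is open and has full measure, because $p^2$ is a nonconstant trigonometric polynomial.

On $X$ the function $p$ is smooth and $\nabla p\ne0$. Indeed, $\partial_jp^2=2\operatorname{Im}(\bar\alpha e^{i\xi_j})$. If both derivatives vanish, then $\bar\alpha=-p^2-\bar\alpha e^{i\xi_1}-\bar\alpha e^{i\xi_2}$ is real. So either $\alpha=0$ or both $e^{i\xi_j}$ are real, and $p\in\{0,1,3\}$.

On $M=X\times\{\pm1\}$ define
$$\lambda(\xi,\sigma)=\sigma p(\xi),\qquad b(\xi,\sigma)=\frac1{\sqrt2}\begin{pmatrix}1\\ \sigma\alpha(\xi)/p(\xi)\end{pmatrix}.$$
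The vectors $b(\xi,\pm1)$ are orthonormal and $hb=\lambda b$. We identify $u\in\mathcal H$ with $\varphi\in L^2(M)$ through $\hat u(\xi)=\sum_\sigma\varphi(\xi,\sigma)b(\xi,\sigma)$. Functions on $M$ then act on $\mathcal H$ by multiplication, and $H_0=\lambda$. Since $\nabla\lambda\neq0$, $H_0$ is purely absolutely continuous.

**Patches.** A *patch* is an open disc $B\Subset M$, together with a unit vector $\omega$ such that $\omega\cdot\nabla\lambda>0$ on $\overline B$. Patches cover $M$. A patch lies in one sheet of $M$, so we also regard it as a subset of $\mathbb T^2$. For each patch, fix real functions $\Lambda,m\in C^\infty(\mathbb T^2)$ with
$$\Lambda=\lambda\ \text{ on }B,\qquad m=\omega\cdot\nabla\lambda\ \text{ on }B,\qquad \min m>0 .$$

**Commutators.** Let $a$ be a smooth scalar or matrix function on $\mathbb T^2$. Then $a(D)=\sum_na_n\tau_n$, where $\tau_nw(x)=w(x+n)$ and the $a_n$ decrease rapidly. For a scalar function $f(x)$,
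$$[a(D),f]=\sum_na_n\big(f(x+n)-f(x)\big)\tau_n.\tag{2}$$
If $f$ is smooth on $\mathbb R^2$, Taylor's formula gives
$$\|[a(D),f]\|\le C\|\nabla f\|_\infty,\qquad \|i[a(D),f]-\nabla f\cdot(\nabla a)(D)\|\le C\|\nabla^2f\|_\infty.\tag{3}$$
For sets $F,F'\subset\mathbb Z^2$, the decay of $a_n$ also gives
$$\|1_F\,a(D)\,1_{F'}\|\le C\operatorname{dist}(F,F')^{-2}.\tag{4}$$

## 3. The phase

Fix an irrational $\mu\in(0,\rho)$ and the integer $N$ with $N\mu<1<(N+1)\mu$. Put $\delta=(N+1)\mu-1\in(0,\mu)$.

Take a real $\theta\in C_c^\infty(\{|x|<1\})$ equal to $1$ for $|x|\le\frac12$, and set
$$v_t(x)=\big(1-\theta(x/r)\big)V_L(x),\qquad r=\frac{\langle t\rangle}{1+\log\langle t\rangle}\ge1 .$$
Since $r=o(t)$, for every $\varepsilon>0$ we have
$$\|1_{|x|\ge\varepsilon t}(V-v_t)\|\le C_\varepsilon t^{-1-\rho}\qquad(t\ge1).\tag{5}$$

**Lemma 1.** *There are functions $\nu_t$ on $[-\pi,\pi]^2$ such that, for all $k\geq0$,*
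$$v_t(x)=\int\nu_t(\eta)e^{i\eta\cdot x}d\eta,\qquad \int|\eta|^k|\nu_t(\eta)|\,d\eta\le C_k\langle t\rangle^{-\mu-k}.\tag{6}$$

*Proof.* We have $v_t=\sum_R w_R$ over $R=r,2r,4r,\dots$, where $w_R=(\theta(x/2R)-\theta(x/R))V_L$ is supported in $R/2\le|x|\le2R$. By (1) and the discrete Leibniz rule, $\|\tilde\partial_j^{\,l}w_R\|_{\ell^1}\le C_lR^{2-\rho-l}$ for all $l$. Since $|1-e^{-i\eta_j}|\ge2|\eta_j|/\pi$, it follows that
$$|\hat w_R(\eta)|\le C_lR^{2-\rho}(1+R|\eta|)^{-l}.$$
Hence $\int|\eta|^k|\hat w_R|\le C_kR^{-\rho-k}$. Sum over $R$ and use $r^{-\rho-k}\le C_k\langle t\rangle^{-\mu-k}$. ∎

Formula (6) extends $v_t$ to a real smooth function on $\mathbb R^2$ with $|\partial^\beta v_t|\le C_\beta\langle t\rangle^{-\mu-|\beta|}$. On a bounded time interval only finitely many lattice values of $v_t$ vary, so $t\mapsto\nu_t$ is continuous in $L^1$.

Define real functions on $\mathbb R\times M$ by
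$$\Phi_0=0,\qquad\Phi_{k+1}(t)=\int_0^tv_s\big(s\nabla\lambda+\nabla\Phi_k(s)\big)\,ds,\qquad \Phi=\Phi_N,\qquad S=t\lambda+\Phi.\tag{7}$$
Write $f=\mathcal O(t^a)$ if $f$ and each of its $\xi$-derivatives are $O(\langle t\rangle^a)$, locally uniformly on $M$.

**Lemma 2.** *We have $\dot\Phi=\mathcal O(t^{-\mu})$, $\Phi=\mathcal O(t^{1-\mu})$, and*
$$Z:=\lambda+v_t(\nabla S)-\dot S=\mathcal O(t^{-1-\delta}).$$

*Proof.* If $y=\mathcal O(t)$, the chain rule gives $(\partial^\beta v_t)(y)=\mathcal O(t^{-\mu-|\beta|})$. By induction, $\dot\Phi_k=\mathcal O(t^{-\mu})$ and $\Phi_k=\mathcal O(t^{1-\mu})$ for every $k$. The integral form of the mean value theorem then gives
$$\dot\Phi_{k+1}-\dot\Phi_k=\mathcal O(t^{-1-\mu})\cdot\nabla(\Phi_k-\Phi_{k-1}).$$
A second induction yields $\dot\Phi_{k+1}-\dot\Phi_k=\mathcal O(t^{-(k+1)\mu})$ for $0\le k\le N$. Finally, $Z=\dot\Phi_{N+1}-\dot\Phi_N$. ∎

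Given a patch, run (7) on $\mathbb T^2$ with $\Lambda$ in place of $\lambda$, and call the resulting phase and error $S_\Lambda$ and $Z_\Lambda$. Lemma 2 holds for them uniformly on $\mathbb T^2$. The recursion is local in $\xi$, so $S_\Lambda=S$ on $B$.

## 4. A scalar time-dependent problem

Fix a patch, and abbreviate $S_\Lambda(t,D)$ to $S_\Lambda(t)$. On $\ell^2(\mathbb Z^2)$, let $U(t)$ be the unitary solution of
$$i\dot U=(\Lambda(D)+v_t)U,\qquad U(0)=1.$$
Then $Y(t)=e^{iS_\Lambda(t)}U(t)$ solves $i\dot Y=GY$ with the self-adjoint generator
$$G(t)=e^{iS_\Lambda(t)}(\Lambda(D)+v_t)e^{-iS_\Lambda(t)}-\dot S_\Lambda(t).$$

**Lemma 3.** *For $w\in\mathcal D$,*
$$\|G(t)w\|+\|[x,G(t)]w\|\le C\langle t\rangle^{-1-\delta}\|\langle x\rangle w\|.\tag{8}$$
*Moreover, $Y(t)$ has a strong limit $Y_+$ as $t\to+\infty$.*

*Proof.* We work in momentum space, where $x=i\nabla$ and $e^{i\eta\cdot x}$ is translation by $\eta$. Put
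$$P=S_\Lambda(t,\xi)-S_\Lambda(t,\xi-\eta),\qquad P_0=\eta\cdot\nabla S_\Lambda(t,\xi).$$
By (6),
$$G=Z_\Lambda+\int\nu_t(\eta)\,d_\eta\,d\eta,\qquad\text{where}\quad d_\eta f(\xi)=e^{iP}f(\xi-\eta)-e^{iP_0}f(\xi).$$
Since $S_\Lambda=\mathcal O(t)$, Taylor's formula gives
$$|\nabla P|\le C\langle t\rangle|\eta|,\qquad |P-P_0|+|\nabla(P-P_0)|\le C\langle t\rangle|\eta|^2.$$
Also $\|f(\cdot-\eta)-f\|\le|\eta|\,\|\nabla f\|$. Hence $\|d_\eta f\|\le C(|\eta|+\langle t\rangle|\eta|^2)\|f\|_{H^1}$. Next,
$$[\nabla,d_\eta]f=i(\nabla P)\,d_\eta f+i\big(\nabla(P-P_0)\big)e^{iP_0}f,$$
which has norm at most $C(\langle t\rangle|\eta|^2+\langle t\rangle^2|\eta|^3)\|f\|_{H^1}$. Integrated against $|\nu_t|$, both bounds give $C\langle t\rangle^{-1-\mu}\|f\|_{H^1}$. Lemma 2 handles $Z_\Lambda$, and (8) follows.

The operator $G(t)$ is bounded on $\mathcal D$ and norm-continuous in $t$, so $Y(t)$ preserves $\mathcal D$. For $w\in\mathcal D$, self-adjointness of $G$ and (8) give
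$$\frac d{dt}\|\langle x\rangle Yw\|^2\le2\|xYw\|\,\|[x,G]Yw\|\le C\langle t\rangle^{-1-\delta}\|\langle x\rangle Yw\|^2 .$$
By Gronwall's inequality, $\|\langle x\rangle Yw\|$ stays bounded. By (8) again, $\|\dot Yw\|$ is integrable. So $Y(t)w$ converges for $w\in\mathcal D$, and by density for all $w$. ∎

## 5. Existence and completeness

**Proposition 4.** *The isometries $\Omega^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-iS(t)}$ exist. They satisfy $H\Omega^\pm=\Omega^\pm H_0$ and $\operatorname{Ran}\Omega^\pm=\mathcal H_{ac}(H)=\mathcal H_c(H)$.*

*Proof.* We treat $\Omega=\Omega^+$. The same proof applied to $(-H_0,-V)$, whose phase is $S(-t)$, gives $\Omega^-$. For $u\in\mathcal H$ write $u_t=e^{-itH}u$.

### Step 1. Existence

Fix a patch, a function $\varphi\in C_c^\infty(B)$, and $\varepsilon>0$ with $2\varepsilon\le\min m$. Then $\psi(t)=e^{-iS(t)}\varphi$ equals $e^{-iS_\Lambda(t)}w$, where $\hat w=\varphi b$ and scalar operators act componentwise. Since $H_0\psi=\Lambda(D)\psi$,
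$$(H-\dot S)\psi=e^{-iS_\Lambda}Gw+(V-v_t)\psi .$$
The first term is integrable in $t$ by (8).

For $|x|\le\varepsilon t$ and large $t$, Lemma 2 gives $\omega\cdot\nabla_\xi(S-x\cdot\xi)\ge\varepsilon t/2$ on $B$. All $\xi$-derivatives of this phase are $O(t)$. Repeated integration by parts in
$$\psi(t,x)=(2\pi)^{-1}\int_Be^{i(x\cdot\xi-S)}\varphi b\,d\xi$$
therefore gives $\|1_{|x|\le\varepsilon t}\psi(t)\|=O(t^{-2})$. With (5), this shows that the second term is integrable too.

Thus $e^{itH}\psi(t)$ has an integrable derivative and converges. These $\varphi$ span a dense subspace, so the isometry $\Omega$ exists.

By Lemma 2, $S(t+s)-S(t)\to s\lambda$ pointwise, so $e^{isH}\Omega=\Omega e^{isH_0}$. Hence $H\Omega=\Omega H_0$, and $\operatorname{Ran}\Omega$ is a closed subspace of $\mathcal H_{ac}(H)\subset\mathcal H_c(H)$.

Now fix $u\in\mathcal H_c(H)$ with $u\perp\operatorname{Ran}\Omega$ and $\|u\|\le1$. It remains to prove that $u=0$.

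### Step 2. The state $u_t$ has no outgoing part

Fix a patch and a real $\chi\in C_c^\infty(B)$. Let $Q=(\chi b)(D):\ell^2(\mathbb Z^2)\to\mathcal H$. Then $H_0Q=Q\Lambda(D)$ and $e^{-iS}Q=Qe^{-iS_\Lambda}$. We claim that for every $\varepsilon>0$,
$$\|1_{\omega\cdot x\ge2\varepsilon t}\,Q^*u_t\|\to0\qquad(t\to+\infty).\tag{9}$$

We may assume $2\varepsilon\le\min m$. Take a real $g\in C_c^\infty((\varepsilon,2\varepsilon))$ with $\int g^2=1$, and put
$$f(s)=\int_{-\infty}^sg^2,\qquad f_t=f(\omega\cdot x/t),\qquad g_t=g(\omega\cdot x/t).$$
Choose $\tilde\chi\in C_c^\infty(B)$ equal to $1$ on $\operatorname{supp}\chi$. For $1\le t\le T$, compare $Q^*u_t$ with the scalar evolution that agrees with it at time $T$:
$$w^T=U(T)^*Q^*u_T,\qquad c(t)=Q^*u_t-\tilde\chi(D)U(t)w^T.$$
Then $c(T)=0$, $\|c(t)\|\le C$, and $\hat c(t)$ is supported in $B$. All constants in this step are independent of $T$.

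We have $i\dot c=(\Lambda(D)+v_t)c+q$, where
$$q=Q^*(V-v_t)u_t+[Q^*,v_t]u_t-[\tilde\chi(D),v_t]U(t)w^T .$$
The two commutators are $O(t^{-1-\mu})$ by (3). The function $f_t$ is supported in $|x|\ge\varepsilon t$. Split $V-v_t$ at $|x|=\varepsilon t/2$, and use (4) for the inner part and (5) for the outer part. This gives $\|f_tQ^*(V-v_t)\|\le Ct^{-1-\mu}$, and therefore $\|f_tq\|\le Ct^{-1-\mu}$.

Now use (3) and the identity $(\omega\cdot\nabla\Lambda)(D)c=m(D)c$:
$$\begin{aligned}\frac d{dt}\langle c,f_tc\rangle&=\big\langle c,\big(i[\Lambda(D),f_t]+\dot f_t\big)c\big\rangle+O(t^{-1-\mu})\\&=\frac1t\Big\langle g_tc,\Big(m(D)-\frac{\omega\cdot x}t\Big)g_tc\Big\rangle+O(t^{-1-\mu}).\end{aligned}$$
The main term is nonnegative, because $m(D)\ge2\varepsilon$ while $\omega\cdot x/t\le2\varepsilon$ on $\operatorname{supp}g_t$. Integrating from $t$ to $T$ and using $c(T)=0$, we obtain
$$\|f_t^{1/2}c(t)\|^2\le Ct^{-\mu}.\tag{10}$$

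Let $T\to\infty$ with $t$ fixed. For each $w\in\ell^2(\mathbb Z^2)$, Lemma 3 gives
$$\langle w^T,w\rangle=\langle u,e^{iTH}e^{-iS(T)}QY(T)w\rangle\to\langle u,\Omega QY_+w\rangle=0 .$$
So $c(t)\to Q^*u_t$ weakly. Weak lower semicontinuity of the norm and (10) give $\|f_t^{1/2}Q^*u_t\|^2\le Ct^{-\mu}$. This proves (9).

### Step 3. A continuous state with no outgoing part vanishes

Let $0\le\zeta\in C_c(\mathbb R\setminus\mathcal T)$. The set $\lambda^{-1}(\operatorname{supp}\zeta)\subset M$ is compact. So there are finitely many patches $(B_j,\omega_j)$ and real $\chi_j\in C_c^\infty(B_j)$ such that $\sum_j\chi_j^2\,\omega_j\cdot\nabla\lambda\ge\zeta(\lambda)$ on $M$. With $Q_j$ as in Step 2, define on $\mathcal D$
$$A=\sum_jQ_j(\omega_j\cdot x)Q_j^*.$$
Then $i[H_0,A]=\sum_j\chi_j^2\,\omega_j\cdot\nabla\lambda\ge\zeta(H_0)$.

The commutator $[V,A]$ is compact. To see this, write $A=a_0(D)+x_1a_1(D)+x_2a_2(D)$ with smooth matrix symbols. The terms containing $a_0$ or $V_S$ are compact, because $V$ and $x_kV_S$ are compact. The remaining terms are $x_k[V_L,a_k(D)]$. By (2) these are norm-convergent sums of compact operators, since (1) gives
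$$|x_k(V_L(x+n)-V_L(x))|\le C\langle n\rangle^3\langle x\rangle^{-\rho}.$$
The difference $\zeta(H)-\zeta(H_0)$ is also compact, by polynomial approximation of $\zeta$. Thus $i[H,A]$ is bounded, and $i[H,A]\ge\zeta(H)+K$ with $K$ compact.

Take $w\in\mathcal D$ with $\|w\|\le1$. Since $[H,x]$ is bounded, $w_t\in\mathcal D$ and $\|xw_t\|\le\|xw\|+Ct$. We have
$$\frac1t\int_0^t\langle w_s,i[H,A]w_s\rangle\,ds=\frac{\langle w_t,Aw_t\rangle-\langle w,Aw\rangle}t.\tag{11}$$
In the rest of this step, $C$ is independent of $w$ and $\varepsilon$.

Replacing $w_s$ by $u_s$ on the left of (11) costs at most $C\|u-w\|$. By the RAGE theorem, the lower limit of the left side as $t\to\infty$ is therefore at least $\langle u,\zeta(H)u\rangle-C\|u-w\|$.

For the right side, split at $\omega_j\cdot x=2\varepsilon t$:
$$\frac{\langle w_t,Aw_t\rangle}t\le\sum_j\Big(2\varepsilon\|Q_j^*w_t\|^2+\|1_{\omega_j\cdot x\ge2\varepsilon t}\,Q_j^*w_t\|\,\frac{\|xQ_j^*w_t\|}t\Big).$$
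By (9), the upper limit is at most $C\varepsilon+C\|u-w\|$.

Letting $\varepsilon\to0$ and $w\to u$ gives $\langle u,\zeta(H)u\rangle=0$. Since $\zeta$ was arbitrary, the spectral measure of $u$ is supported in the finite set $\mathcal T$. This measure has no atoms, so $u=0$. ∎

## 6. The time-independent modifier

For a bounded open interval $I$, put
$$t_n=2\pi n/|I|,\qquad z_n(\lambda)=|I|^{-1/2}e^{-it_n\lambda}\qquad(n\in\mathbb Z).$$
The $z_n$ form an orthonormal basis of $L^2(I)$.

**Lemma 5.** *There is $\varepsilon_I>0$ with the following property. Let $\Psi_n\in C_c^\infty(I)$, $n\in\mathbb Z$, be real, with $\Psi_0=0$ and $\|\Psi_{n+1}-\Psi_n\|_{C^3}\le\varepsilon_I$. Then $Lz_n=e^{-i\Psi_n}z_n$ defines a bounded invertible operator on $L^2(I)$, and $\frac12\le L^*L\le\frac32$.*

*Proof.* For $k\ne n$ put $s=t_k-t_n$ and $\phi=\lambda+(\Psi_k-\Psi_n)/s$. Then $\|\phi'-1\|_{C^2}\le\varepsilon_I/t_1$, which we take to be at most $\frac12$. Integrate by parts twice. The boundary terms cancel, because $\phi=\lambda$ near the endpoints and $e^{is\lambda}$ has period $|I|$. We get
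$$\langle Lz_k,Lz_n\rangle=\frac1{|I|}\int_Ie^{is\phi}\,d\lambda=-\frac1{|I|s^2}\int_Ie^{is\phi}\Big(\frac1{\phi'}\Big(\frac1{\phi'}\Big)'\Big)'d\lambda=O\Big(\frac{\varepsilon_I}{|k-n|^2}\Big).$$
The diagonal entries equal $1$. By Schur's test, $L$ is bounded and $\|L^*L-1\|\le\frac12$ if $\varepsilon_I$ is small.

It remains to show that $L$ is onto. For $l\ge1$, define $L_l$ in the same way from the folded sequence $\Psi_{\pi_l(n)}$, where
$$\pi_l(n)=\operatorname{sgn}(n)\max\{0,\min(|n|,2l-|n|)\}.$$
This sequence satisfies the same hypotheses. It equals $\Psi_n$ for $|n|\le l$ and vanishes for $|n|\ge2l$. So $L_l$ is injective and $L_l-1$ has finite rank. Hence $L_l$ is invertible with $\|L_l^{-1}\|\le\sqrt2$, and
$$\sum_k|\langle L_lz_k,f\rangle|^2=\|L_l^*f\|^2\ge\tfrac12\|f\|^2 .$$
For $f\in C_c^\infty(I)$, one integration by parts as above, with $n=0$, gives $|\langle L_lz_k,f\rangle|\le C_f\langle k\rangle^{-1}$ uniformly in $l$. Dominated convergence as $l\to\infty$ yields $\|L^*f\|^2\ge\frac12\|f\|^2$, and this extends to all $f$ by density. Both $L$ and $L^*$ are bounded below, so $L$ is invertible. ∎

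### Construction of $J$

The space $\mathcal H$ is the orthogonal sum of the four spaces $L^2(\lambda^{-1}(I))$, where $I$ runs over the components of $(-3,3)\setminus\mathcal T$. We define $J$ on each summand.

The map $\lambda:\lambda^{-1}(I)\to I$ is proper and has no critical points. The flow of $\nabla\lambda/|\nabla\lambda|^2$ therefore gives smooth coordinates $(\lambda,y)\in I\times\Sigma$, where $\Sigma$ is one compact level set. Multiplication by the square root of the Jacobian identifies $L^2(\lambda^{-1}(I))$ with $L^2(I\times\Sigma)$. It leaves multiplication operators unchanged.

By Lemma 2, $\Delta_n=\Phi(t_{n+1})-\Phi(t_n)$ tends to $0$ with all derivatives, locally uniformly, as $|n|\to\infty$. Fix real cutoffs $\kappa_0=0,\kappa_1,\kappa_2,\dots\in C_c^\infty(I)$ that eventually equal $1$ on each compact subset of $I$. Let $j(n)$ be the largest $j\le|n|$ such that
$$\sup_y\|\kappa_j\Delta_n(\cdot,y)\|_{C^3}\le\varepsilon_I.$$
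Each fixed $j$ qualifies for large $|n|$, so $j(n)\to\infty$ as $|n|\to\infty$. Define
$$\Psi_0=0,\qquad\Psi_{n+1}-\Psi_n=\kappa_{j(n)}(\lambda)\,\Delta_n\qquad(n\in\mathbb Z),\tag{12}$$
$$(J\varphi)(\lambda,y)=\sum_{n\in\mathbb Z}e^{-i\Psi_n(\lambda,y)}z_n(\lambda)\,\langle z_n,\varphi(\cdot,y)\rangle_{L^2(I)}.\tag{13}$$
For each $y$ this is the operator of Lemma 5. Its matrix elements are continuous in $y$, and it and its inverse are bounded uniformly in $y$. So $J$ is bounded and invertible.

### Proof of the Theorem

By (12), at each point $(\lambda,y)$ the sequence $\Phi(t_n)-\Psi_n$ is eventually constant as $n\to\pm\infty$. Call its limits $\gamma_\pm(\lambda,y)$. We show, on each summand, that
$$F(t):=e^{iS(t)}Je^{-itH_0}\to e^{i\gamma_\pm}\quad\text{strongly as }t\to\pm\infty.\tag{14}$$

Let $\varphi=z_k(\lambda)a(y)$ with $a\in L^2(\Sigma)$. Then $e^{-it_nH_0}\varphi=z_{n+k}\,a$, and so
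$$F(t_n)\varphi=e^{i(\Phi(t_n)-\Psi_{n+k})}\varphi .$$
Since $\Phi(t_{n+k})-\Phi(t_n)\to0$ pointwise, this tends to $e^{i\gamma_\pm}\varphi$ by dominated convergence. These $\varphi$ span a dense subspace and $\|F(t)\|=\|J\|$. Hence (14) holds along the times $t_n$.

Write a general time as $t=t_n+s$ with $0\le s<t_1$. Then
$$F(t)=e^{i(S(t_n+s)-S(t_n))}\,F(t_n)\,e^{-isH_0}.$$
Every sequence of times tending to $\pm\infty$ has a subsequence along which $s$ converges, say to $s_0$. Along it, the three factors converge strongly to $e^{is_0\lambda}$, $e^{i\gamma_\pm}$ and $e^{-is_0\lambda}$. This proves (14).

Finally,
$$e^{itH}Je^{-itH_0}=e^{itH}e^{-iS(t)}F(t)\to\Omega^\pm e^{i\gamma_\pm}\quad\text{strongly}.$$
The factor $e^{i\gamma_\pm}$ is unitary and commutes with $H_0$. The Theorem now follows from Proposition 4. ∎

## 7. Remark on other modifiers

This section is not needed for the Theorem. It shows that the choice of modifier affects the wave operators only by a phase.

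Let $\Gamma\subset\mathbb R\setminus\mathcal T$ be open. Let $J'$ be bounded, with $[J',a]$ compact for every $a\in C_c^\infty(\lambda^{-1}(\Gamma))$. This is a standard property of Isozaki–Kitada modifiers; see [T3, Section 5]. Suppose that
$$W'=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}J'e^{-itH_0}E_{H_0}(\Gamma)$$
exists and is isometric on $E_{H_0}(\Gamma)\mathcal H$. Then $W'$ is automatically complete.

Indeed, $W'$ intertwines $H_0$ and $H$, so its range lies in $\mathcal H_{ac}(H)=\operatorname{Ran}\Omega^\pm$. Thus $W'=\Omega^\pm\Theta$, where
$$\Theta=(\Omega^\pm)^*W'=\operatorname*{w-lim}_{t\to\pm\infty}e^{iS(t)}J'e^{-itH_0}E_{H_0}(\Gamma).$$
The operator $\Theta$ commutes with $H_0$, so it is an isometry of $L^2(\lambda^{-1}(\Gamma))$ into itself. It also commutes with every $a$, because $[J',a]e^{-itH_0}\to0$ strongly. An isometry commuting with all these multiplications is multiplication by a function of modulus one. Hence $\operatorname{Ran}W'=E_H(\Gamma)\mathcal H_{ac}(H)$.
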